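\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\dd}{{\mathsf d}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\EE}{{\mathscr E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pa}{\partial}

\begin{document}
\title[Variational symmetries and pluri-Lagrangian systems]
{Variational symmetries and pluri-Lagrangian systems\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a Lagrangian system with $d$ independent variables and a family of variational symmetries extends to a pluri-Lagrangian $d$-form whose critical fields are exactly the joint solutions of the system and of the symmetry flows. If the symmetries commute identically, the extension exists for every smooth Lagrangian, of any order and in any dimension. If they commute only on solutions, it exists for every Lagrangian when $d=1$, and for every Lagrangian without gauge symmetries (and a class of gauge theories) when $d\ge 2$. The same holds for non-abelian Lie algebras of symmetries. For every $d\ge 2$ we give a gauge theory with two variational symmetries which commute on solutions and admit no extension. For systems of Kovalevskaya type we also prove a converse and a uniqueness theorem.
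\end{abstract}

\maketitle

\section{Introduction}

This paper is about the passage from the symmetries of a variational problem to a variational principle in multi-time. Following Lobb and Nijhoff \cite{LN}, a compatible family of $d$-dimensional equations is described by a $d$-form $\cL$ on a space of more than $d$ independent variables. One looks for fields which are critical for $\int_\Sigma\cL$ on all $d$-dimensional submanifolds $\Sigma$ at once. Such structures are called Lagrangian multiforms or pluri-Lagrangian systems.

Their relation to Noether's variational symmetries was pointed out by Suris \cite{S2}. Petrera and Suris \cite[Theorem 10]{PS} proved that a non-degenerate Lagrange function $L(x,\dot x)$, with $m$ variational symmetries of characteristics $V^{(k)}(x,\dot x)$ commuting on solutions, extends to a 1-form in $m+1$ times. The multi-time Euler-Lagrange equations of this form consist of the original system and the $m$ flows. The theorem has been carried further in several directions.
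\begin{itemize}
\item \emph{Evolutionary hierarchies with $d=2$.} Petrera and Vermeeren \cite{PV} start from Lagrangians $p[u]u_{t_i}-h_i[u]$ whose flows commute identically and are variational symmetries of one another. They construct a 2-form for which all solutions of the hierarchy are critical. For recent work in this setting see \cite{VV,Y}.
\item \emph{One symmetry, any $d$.} Sleigh, Nijhoff and Caudrelier \cite{SNC} construct a $d$-form in $d+1$ variables from a single variational symmetry of a system of maximal rank. For several commuting symmetries they give an argument for autonomous polynomial data with $d=2$, and state that it carries over to higher $d$. They leave non-autonomous, non-polynomial systems as an open problem \cite[Remark 3.2]{SNC}.
\item \emph{Non-commuting flows.} Caudrelier, Nijhoff, Sleigh and Vermeeren \cite{CNSV} use a Lie group as multi-time, with examples for $d=1,2$. Caudrelier and Harland \cite{CH} treat Hamiltonian group actions for $d=1$.
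\end{itemize}

The natural general statement is that \emph{every} Lagrangian extends along \emph{every} family of variational symmetries commuting on solutions. We show that this is true for $d=1$ and false for each $d\ge2$. It becomes true for all $d$ if the commutation relations hold identically, or if the Lagrangian satisfies a finiteness condition which only gauge symmetries can violate (Theorems \ref{th: main} and \ref{th: counter}). No assumption is made on the order, the rank or the form of the Lagrangian. In particular, this gives the extension asked for in \cite{SNC}.

The method is a descent in the variational bicomplex, taken modulo terms which vanish to second order on solutions. Several of its ingredients are borrowed. The double zero criterion comes from \cite{SNC,PV}. A closely related quotient complex underlies Druzhkov's internal Lagrangians \cite{Dr}. Descent along a Lie algebra of symmetries is familiar from homotopy moment maps \cite{CFRZ,Bl} and from the extended antifield formalism \cite{BHW}. The conjugation in Section \ref{Sect form} is modelled on Kalkman's \cite{K}, and the link between reducibility parameters and lower degree cohomology is explained in \cite{BBH}.

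Sections \ref{Sect sym} and \ref{Sect pluri} fix the notions of symmetry and of pluri-Lagrangian problem that we use. Section \ref{Sect form} introduces the complex in which the construction takes place, and Section \ref{Sect main} contains the existence theorem. Almost closedness is discussed in Section \ref{Sect closed}, and the converse and uniqueness in Section \ref{Sect converse}. The counterexamples are in Section \ref{Sect counter}. In Section \ref{Sect examples} we write down the forms for the sine-Gordon equation and for a Wess-Zumino term.

\section{Variational symmetries and Noether identities}
\label{Sect sym}

Let $x=(x^1,\dots,x^d)\in\R^d$, $d\ge 1$, and let $u=(u^1,\dots,u^N)$ take values in a connected open set $U\subset\R^N$. Denote by $\cA$ the algebra of smooth functions of $x$ and of finitely many derivatives $u^\alpha_J$, and by $\D_i$ the total derivatives. The multi-index $J$ with its $i$-th entry raised by one is written $Ji$.

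We use the variational bicomplex $\Omega=\bigoplus\Omega^{p,q}$, see \cite{An,Olver}. Forms in $\Omega^{p,q}$ have degree $p$ in the $\dd x^i$ and degree $q$ in the contact forms $\theta^\alpha_J=\delta u^\alpha_J$. The exterior derivative is $\dd_x+\delta$, where $\dd_x=\sum_i\dd x^i\wedge\D_i$ and $\D_i\theta_J^\alpha=\theta^\alpha_{Ji}$. An evolutionary vector field $v$ with characteristic $V\in\cA^N$ acts by the contraction $\iota_v\theta^\alpha_J=\D_JV^\alpha$, which anticommutes with $\dd_x$, and by the Lie derivative $\D_v=\iota_v\delta+\delta\iota_v$, which commutes with $\dd_x$ and $\delta$.

We will use the \emph{algebraic Poincar\'e lemma} \cite[Section 5.4]{Olver}. It says that, for star-shaped $U$, a $\dd_x$-closed form in $\Omega^{p,0}$ is exact if $0<p<d$ and constant if $p=0$, and that a form in $\Omega^{d,0}$ is exact if its Euler-Lagrange expressions vanish. Primitives depend smoothly on parameters. We also need the following standard fact, with general coefficients.

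\begin{lemma}\label{lemma Koszul}
Let $R$ be a commutative real algebra with commuting derivations $\D_1,\dots,\D_n$. Let $M$ be the free $R$-module on symbols $e_{a,J}$, $J\in\mathbb Z_{\ge0}^n$, with $\D_ie_{a,J}=e_{a,Ji}$. Then the complex of $M$-valued forms with differential $\sum_i\dd x^i\wedge\D_i$ is exact in all degrees $p<n$.
\end{lemma}
\begin{proof}
Filter $M$ by $|J|$ and write $e_{a,J}$ as $\zeta^Je_a$. On terms of highest order the differential is exterior multiplication by $\sum_i\zeta_i\dd x^i$. This is the Koszul complex of $R[\zeta_1,\dots,\zeta_n]$, which is exact in degrees $p<n$. So the order of a closed form can be lowered by subtracting an exact one, until nothing is left.
\end{proof}

Fix a Lagrangian $L\in\cA$ and put $\vol=\dd x^1\wedge\dots\wedge\dd x^d$. Integration by parts gives the Euler-Lagrange expressions $\EE_\alpha$ and a form $\gamma\in\Omega^{d-1,1}$ with
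\begin{equation}\label{eq: first variation}
\delta L\wedge\vol+\dd_x\gamma=\sum_\alpha\EE_\alpha\,\theta^\alpha\wedge\vol .
\end{equation}
Let $I\subset\cA$ be the ideal generated by all $\D_J\EE_\alpha$.

\begin{definition}{\bf (Variational symmetry)}
An evolutionary vector field $v$ is a {\rm variational symmetry} of $L$ if $(\D_vL)\,\vol=\dd_xF$ for some $F\in\Omega^{d-1,0}$.
\end{definition}

For such a field, $\D_v\EE_\alpha=-\sum_{\beta,J}(-\D)_J\big(\EE_\beta\,\pa V^\beta/\pa u^\alpha_J\big)$ by \cite[Section 5.3]{Olver}. Hence $\D_vI\subset I$.

\begin{definition}{\bf (Closing on solutions)}
Let $\mathfrak g$ be a Lie algebra with basis $\xi_1,\dots,\xi_m$, $m\ge1$, and $[\xi_k,\xi_\ell]=\sum_ns^n_{k\ell}\xi_n$. Fields $v_1,\dots,v_m$ with characteristics $V_1,\dots,V_m$ {\rm close on solutions} if all components of
\[
\rho_{k\ell}=\D_{v_k}V_\ell-\D_{v_\ell}V_k-\sum_ns^n_{k\ell}V_n
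\]
lie in $I$. They {\rm close identically} if all $\rho_{k\ell}=0$. For abelian $\mathfrak g$ we say ``commute'' instead of ``close''.
\end{definition}

This extends the notion of commutativity used in \cite{PS}. Next we describe the finiteness condition.

\begin{definition}{\bf (Tame Lagrangian)}
We call $L$ {\rm tame} if the cohomology spaces $\cG^p=H^p(I\Omega^{\bullet,0}/I^2\Omega^{\bullet,0},\dd_x)$ are finite-dimensional for $0<p<d$.
\end{definition}

A \emph{Noether identity} is a relation $\sum r^{\alpha J}\D_J\EE_\alpha=0$ with coefficients in $\cA$. It is \emph{trivial} if all its coefficients lie in $I$. By Noether's second theorem, non-trivial identities correspond to gauge symmetries. We call $L$ an \emph{irreducible gauge theory} if finitely many identities, with coefficients $r_a^{\alpha J}$, form together with their total derivatives a basis of the $\cA/I$-module of identities modulo trivial ones. Its \emph{reducibility parameters} are the tuples $\epsilon^a\in\cA/I$ with $\sum_{a,J}(-\D)_J(r_a^{\alpha J}\epsilon^a)=0$ in $\cA/I$ for all $\alpha$.

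Finally, $L$ is of \emph{Kovalevskaya type} if $U=\R^N$ and, after a linear change of $x$, the ideal $I$ is generated by the total derivatives of functions
\[
\Delta^\alpha=\D_d^{\,r_\alpha}u^\alpha-\phi^\alpha,\qquad \alpha=1,\dots,N,
\]
where the $\phi^\alpha$ involve only $x$ and the $u^\beta_J$ with $J_d<r_\beta$. By induction on $J_d-r_\beta$, these variables and the $\D_J\Delta^\alpha$ then form global coordinates on the jet space.

\begin{proposition}\label{prop tame}
A Lagrangian is tame in each of the following cases:
\begin{itemize}
\item[a)] $d=1$;
\item[b)] it has no non-trivial Noether identities, or it is of Kovalevskaya type; here $\cG^p=0$ for $p<d$;
\item[c)] it is an irreducible gauge theory with a finite-dimensional space of reducibility parameters.
\end{itemize}
\end{proposition}
\begin{proof}
In case a) the condition is empty. Let $M$ be the free $\cA/I$-module on symbols $e_{\alpha,J}$. The kernel $M_1$ of the surjection $M\to I/I^2$, $e_{\alpha,J}\mapsto\D_J\EE_\alpha$, is the module of Noether identities modulo trivial ones. In case b), $I/I^2$ is therefore free on the $\D_J\EE_\alpha$, or else on the coordinates $\D_J\Delta^\alpha$, and Lemma \ref{lemma Koszul} applies.

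In case c) the lemma applies to $M$ and to $M_1$. The long exact sequence gives $\cG^p=0$ for $p<d-1$, and $\cG^{d-1}=\ker\big(H^d(M_1)\to H^d(M)\big)$. Integration by parts identifies this map with $(\epsilon^a)\mapsto\big(\sum(-\D)_J(r_a^{\alpha J}\epsilon^a)\big)$. So $\cG^{d-1}$ is the space of reducibility parameters.
\end{proof}

For the reducibility parameters of theories of Yang-Mills type we refer to \cite{BBH}.

\section{Pluri-Lagrangian problems in dimension $d$}
\label{Sect pluri}

Let $T$ be an open subset of a Lie group $G$ with Lie algebra $\mathfrak g$. View the $\xi_k$ as left-invariant vector fields, with dual coframe $\tau^k$. For commuting symmetries, $G=\R^m$, $\xi_k=\pa/\pa t_k$ and $\tau^k=\dd t_k$.

A \emph{field} is now a smooth $U$-valued function on an open subset of the multi-time $\R^d\times T$. We consider forms on the multi-time whose coefficients are smooth functions of $x$, $t$ and finitely many derivatives of $u$, and write $\dd$ for their total exterior derivative. Such a form is \emph{invariant} if its coefficients in the coframe $\dd x^i,\tau^k$ depend only on $x$ and on iterated derivatives of $u$ along the $\pa/\pa x^i$ and the $\xi_k$. For $G=\R^m$ this means that $t$ does not appear explicitly.

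We are interested in the system
\begin{equation}\label{eq: system}
\EE=0,\qquad W_k:=\xi_k(u)-V_k=0,\quad k=1,\dots,m .
\end{equation}
Let $\widehat I$ be the ideal generated by the components of $\EE$ and of the $W_k$, and by all their total derivatives. A form with coefficients in $\widehat I^{\,2}$ is called a \emph{double zero}. It vanishes on solutions of \eqref{eq: system}, and so does its first variation.

\begin{definition}{\bf (Pluri-Lagrangian extension)}
A field $u$ is {\rm critical} for a $d$-form $\cL$ if $\int_\Sigma\cL$ is stationary at $u$ for every compact oriented $d$-dimensional submanifold $\Sigma$ of its domain, under all variations vanishing near $\pa\Sigma$. We call $\cL$ a {\rm pluri-Lagrangian extension} of $(L,v_1,\dots,v_m)$ if it restricts to $L\,\vol$ on each slice $t={\rm const}$, and its critical fields are exactly the solutions of \eqref{eq: system}.
\end{definition}

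The following criterion is known \cite{SV,SNC,CNSV}.

\begin{lemma}\label{lemma critical}
A field is critical for $\cL$ if and only if every first variation of $\dd\cL$ vanishes on it.
\end{lemma}
\begin{proof}
Necessity follows from Stokes' theorem, applied to the boundaries of small $(d+1)$-dimensional balls. For sufficiency, a partition of unity reduces the claim to variations of small support. Near this support $\Sigma$ coincides with the boundary of a $(d+1)$-dimensional half-ball, and Stokes' theorem applies again.
\end{proof}

\section{From variational symmetries to a multi-time $d$-form}
\label{Sect form}

In this section we assume only that the $v_k$ close on solutions and that $\D_{v_k}I\subset I$.

Let $\Omega(T)\otimes\Omega$ be the graded algebra of \emph{finite} sums of products, with exterior derivative $\bd=\dd_T+\dd_x+\delta$. Define two algebra homomorphisms $h$ and $\kappa$ which fix $\cA$, the $\dd x^i$ and $\Omega(T)$, and act on contact forms by
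\[
h(\theta^\alpha_J)=\sum_k\big(\D_J\,\xi_k(u^\alpha)\big)\tau^k,\qquad
\kappa(\theta^\alpha_J)=\theta^\alpha_J-\sum_k(\D_JV^\alpha_k)\,\tau^k .
\]
The map $\kappa$ is an automorphism. The map $h$ produces forms on the multi-time. On any field it is the pull-back under the map sending $(x,t)$ to $t$ and the $x$-jet of $u$ at $(x,t)$, so $h\,\bd=\dd\,h$. Set
\[
\Phi=h\,\kappa,\qquad\nabla=\kappa^{-1}\bd\,\kappa .
\]
Thus $\Phi$ replaces $\theta^\alpha_J$ by $\sum_k(\D_JW^\alpha_k)\tau^k$.

\begin{proposition}\label{prop nabla}
We have $\dd\,\Phi=\Phi\,\nabla$, $\nabla^2=0$ and $\nabla=\nabla_0+\nabla_1+\nabla_2$, where
\[
\nabla_0=\dd_x+\delta,\qquad
\nabla_1=\dd_T+\sum_k\tau^k\wedge\D_{v_k},\qquad
\nabla_2=-\sum_{k<\ell}\tau^k\wedge\tau^\ell\wedge\iota_{\rho_{k\ell}} .
\]
\end{proposition}
\begin{proof}
The first two identities are immediate. Both sides of the third are derivations, and they agree on $\Omega(T)$ and on the $\dd x^i$. For $f\in\cA$ we have $\kappa^{-1}\delta f=\delta f+\sum_k(\D_{v_k}f)\tau^k$, so they agree on $\cA$. Finally,
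\[
\nabla\theta_J=\kappa^{-1}\Big(\sum_i\dd x^i\wedge\theta_{Ji}
-\sum_k(\dd_x+\delta)(\D_JV_k)\wedge\tau^k-\sum_n(\D_JV_n)\,\dd_T\tau^n\Big).
\]
The terms with $\dd x^i\wedge\tau^k$ cancel. Since $\dd_T\tau^n=-\sum_{k<\ell}s^n_{k\ell}\tau^k\wedge\tau^\ell$, what remains is
\[
\dd_x\theta_J+\sum_k\tau^k\wedge\delta\D_JV_k-\sum_{k<\ell}(\D_J\rho_{k\ell})\,\tau^k\wedge\tau^\ell . \qedhere
\]
\end{proof}

Let $I'=I^2$. If the $v_k$ close identically, we also allow $I'=0$. Put
\[
\cN=I'\Omega^{\bullet,0}\oplus I\Omega^{\bullet,1}\oplus\bigoplus_{q\ge2}\Omega^{\bullet,q},
\qquad \cQ=\Omega/\cN .
\]
The subspace $\cN$ is preserved by $\dd_x$, $\delta$ and the $\D_{v_k}$. It is preserved by $\iota_{\rho_{k\ell}}$ because $\rho_{k\ell}$ has components in $I$, and vanishes if $I'=0$. Hence $\nabla$ acts on $\Omega(T)\otimes\cQ$. Moreover, \emph{$\Phi$ maps $\Omega(T)\otimes\cN$ to double zeros}.

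We write $\equiv$ for equality modulo $\Omega(T)\otimes\cN$, and $H^p(\cQ)$ for the cohomology of $\nabla_0$ in total degree $p$. A cocycle of degree $p$ is represented by a sum $X+\beta\in\Omega^{p,0}\oplus\Omega^{p-1,1}$ with
\begin{equation}\label{eq: cocycle}
\dd_xX\in I'\Omega^{p+1,0},\qquad\delta X+\dd_x\beta\in I\Omega^{p,1}.
\end{equation}

\begin{lemma}\label{lemma Q}\quad
\begin{itemize}
\item[a)] For $p\le d$, the map $H^p(\cQ)\to H^p(\Omega^{\bullet,0}/I'\Omega^{\bullet,0})$, $[X+\beta]\mapsto[X]$, is injective.
\item[b)] Let $I'=0$, or let $L$ be tame. Then, for $0<p<d$, each class in $H^p(\cQ)$ lies in a finite-dimensional subspace preserved by all $\D_{v_k}$.
\item[c)] Let $I'=0$ and $U$ be star-shaped, or let $I'=I^2$ and $L$ be of Kovalevskaya type. Then $H^p(\cQ)=0$ for $0<p<d$, and $H^0(\cQ)=\R$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The kernel is a quotient of $H^{p-1}(\Omega^{\bullet,1}/I\Omega^{\bullet,1})$, which vanishes by Lemma \ref{lemma Koszul} with $R=\cA/I$.

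b) By a), it suffices to consider the class of $X$. Let $I'=0$. Then $\delta X$ is $\dd_x$-closed, so $\delta X=\dd_x\beta'$ by Lemma \ref{lemma Koszul}. Hence $\D_{v_k}X=-\dd_x\iota_{v_k}\beta'$ is exact.

Let $I'=I^2$. Contracting \eqref{eq: cocycle} with $v_k$ gives $\D_{v_k}X-\dd_x\iota_{v_k}\beta\in I\Omega^{p,0}$. The differential of this form has coefficients in $I^2$. So $\D_{v_k}[X]$ lies in the image of $\cG^p$. This image is finite-dimensional and is preserved by the $\D_{v_k}$. Together with $[X]$ it spans the required subspace.

c) The first case follows from a) and the algebraic Poincar\'e lemma. In the second case, let $0<p<d$ and restrict \eqref{eq: cocycle} to the manifold $\D_J\Delta^\alpha=0$. This is the jet space of the Cauchy data $\D_d^{\,j}u^\alpha$, $j<r_\alpha$, in the variables $x'=(x^1,\dots,x^{d-1})$, with $x^d$ as a parameter. On it write $X=X'+\dd x^d\wedge X''$.

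The form $X'$ is $\dd_{x'}$-closed and $\delta X'$ is $\dd_{x'}$-exact. In particular, for $p=d-1$ the Euler-Lagrange expressions of $X'$ vanish. So $X'$ is $\dd_{x'}$-exact, and after subtracting a $\dd_x$-exact form we may assume $X'=0$. Then $\dd_{x'}X''=0$, so $X''$ is $\dd_{x'}$-exact if $p>1$, and a function of $x^d$ if $p=1$. Either way $X$ is exact on this manifold. Thus the original $X$ is cohomologous to a form with coefficients in $I$. That form is exact modulo $I^2$ because $\cG^p=0$. Now use a).

For $p=0$, \eqref{eq: cocycle} says that $\D_iX\in I^2$ and that all $\pa X/\pa u^\alpha_J$ lie in $I$. Taylor's formula in the coordinates $\D_J\Delta^\alpha$ shows that $X$ is a function of $x$ modulo $I^2$. This function is constant.
\end{proof}

\section{From variational symmetries to a pluri-Lagrangian problem}
\label{Sect main}

\begin{theorem}\label{th: main}{\bf (Existence of a pluri-Lagrangian extension)}
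Let $L$ be any Lagrangian in $d\ge1$ independent variables, and let $v_1,\dots,v_m$ be variational symmetries of $L$ which close on solutions.
\begin{itemize}
\item[a)] If the symmetries close identically, or if $L$ is tame, then $(L,v_1,\dots,v_m)$ has a pluri-Lagrangian extension on $\R^d\times T$, for every contractible open $T\subset G$.
\item[b)] There is an invariant pluri-Lagrangian extension on $\R^d\times G$ in each of the following cases: $d=1$; $L$ is of Kovalevskaya type; the symmetries close identically and $U$ is star-shaped.
\end{itemize}
\end{theorem}

\begin{proof}
Take $I'=0$ if the symmetries close identically, and $I'=I^2$ otherwise. For part b), replace $\Omega(T)$ everywhere by the algebra of left-invariant forms on $G$.

\smallskip
\emph{Step 1: descent.} We construct $\Theta=\Theta_0+\dots+\Theta_d$, with $\Theta_n$ of degree $n$ along $T$ and of total degree $d$, such that
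\begin{equation}\label{eq: descent}
\Theta_0=L\,\vol+\gamma,\qquad\nabla\Theta\equiv C\in\Omega^{d+1}(T)\otimes\cA .
\end{equation}
By \eqref{eq: first variation}, $\nabla_0\Theta_0\equiv0$. Suppose that $\Theta_0,\dots,\Theta_n$ have been found with
\[
\nabla(\Theta_0+\dots+\Theta_n)\equiv Y+Y',
\]
where $Y$ and $Y'$ have degrees $n+1$ and $n+2$ along $T$. From $\nabla^2=0$ we get
\begin{equation}\label{eq: Y}
\nabla_0Y\equiv0,\qquad\nabla_1Y\equiv-\nabla_0Y' .
\end{equation}
So $Y$ defines a class $[Y]\in\Omega^{n+1}(T)\otimes H^{d-n}(\cQ)$. If $n<d$ and $[Y]=0$, we choose $\Theta_{n+1}$ with $\nabla_0\Theta_{n+1}\equiv-Y$ and continue.

For $n=0$ we have $Y=\sum_k\tau^k\wedge\D_{v_k}\Theta_0$. The forms $(\D_{v_k}L)\vol$ are $\dd_x$-exact, so $[Y]=0$ by Lemma \ref{lemma Q}\,a).

Let $0<n<d$. In the cases of part b), $[Y]=0$ by Lemma \ref{lemma Q}\,c). In the cases of part a), Lemma \ref{lemma Q}\,b) gives a finite-dimensional subspace $M\subset H^{d-n}(\cQ)$, preserved by the $\D_{v_k}$, with $[Y]\in\Omega^{n+1}(T)\otimes M$. The operator $\nabla_1$ induces a connection on the bundle $T\times M$. It is flat because $\nabla_1^2=-\nabla_0\nabla_2-\nabla_2\nabla_0$. By \eqref{eq: Y}, $\nabla_1[Y]=0$. As $T$ is contractible, $[Y]=\nabla_1[Z]$ for some $\nabla_0$-cocycle $Z\in\Omega^n(T)\otimes\cQ^{d-n}$. Replacing $\Theta_n$ by $\Theta_n-Z$ preserves the induction hypothesis and makes $[Y]=0$.

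For $n=d$ we have $Y'=\nabla_2\Theta_d=0$, and we put $C=Y$. This proves \eqref{eq: descent}. Since $\nabla_0C\equiv0$, we can write
\begin{equation}\label{eq: C}
C=\sum_jf_j\,\omega_j,\qquad\omega_j\in\Omega^{d+1}(T),\quad\D_if_j\in I',\quad\frac{\pa f_j}{\pa u^\alpha_J}\in I .
\end{equation}

\smallskip
\emph{Step 2: the form.} Set
\begin{equation}\label{eq: form}
\cL=\Phi(\Theta)+\mathcal M,\qquad
\mathcal M=\frac12\sum_k|W_k|^2\,\tau^k\wedge\dd x^2\wedge\dots\wedge\dd x^d .
\end{equation}
This form restricts to $L\,\vol$ on the slices, and it is invariant in part b). By Proposition \ref{prop nabla},
\begin{equation}\label{eq: dL}
\dd\cL=C+\text{(double zero)} .
\end{equation}
By \eqref{eq: C}, every variation of $C$ vanishes when $\EE=0$. So Lemma \ref{lemma critical} shows that all solutions of \eqref{eq: system} are critical.

\smallskip
\emph{Step 3: there are no other critical fields.} The map $\Phi$ sends $\Omega^n(T)\otimes\Omega^{p,q}$ to forms with $n+q$ factors $\tau^k$. So only two components of $\nabla\Theta$ contribute to the coefficient $S_k$ of $\tau^k\wedge\vol$ in $\dd\cL$. The component with $(n,q)=(0,1)$ is \eqref{eq: first variation}, and the one with $(n,q)=(1,0)$ has coefficients in $I'$. Hence
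\begin{equation}\label{eq: Sk}
S_k=\langle W_k,\EE\rangle-\langle W_k,\D_1W_k\rangle+P_k,\qquad P_k\in C^\infty(T)\otimes I' ,
\end{equation}
where the middle term comes from $\mathcal M$.

Let $u$ be critical, and fix a point of its domain. Take a variation $\eta$ which vanishes on the slice through this point. At the point, the variation of $S_k$ equals
\[
\langle\xi_k(\eta),\EE-\D_1W_k\rangle-\langle W_k,\D_1\xi_k(\eta)\rangle .
\]
It vanishes by Lemma \ref{lemma critical}, and the values of $\xi_k(\eta)$ and $\D_1\xi_k(\eta)$ are arbitrary. Thus $W_k=0$ everywhere, and then $\EE=0$.
\end{proof}

{\bf Remark.} The term $\mathcal M$ serves only to cover degenerate cases such as $L=0$. It can be dropped if the forms $\delta\EE_1,\dots,\delta\EE_N$ are linearly independent on solutions. Indeed, without $\mathcal M$ the argument of Step 3 first gives $\EE=0$. A general variation of $S_k$ then gives $\sum_\alpha W_k^\alpha\,\delta\EE_\alpha=0$, as in \cite{SNC}. For $L=L(u,\dot u)$ we have $\gamma=\sum_\alpha p_\alpha\theta^\alpha$ with $p=\pa L/\pa\dot u$, and $\Theta_1=\sum_kF_k\,\dd t_k$ with the fluxes $F_k$. Then
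\[
\Phi(\Theta)=L\,\dd x+\sum_k\big(\langle p,u_{t_k}-V_k\rangle+F_k\big)\dd t_k ,
\]
which is the 1-form of \cite{PS}.

\smallskip
{\bf Remark.} In part b) with $G=\R^m$, the coefficient of $\dd t_{k_1}\wedge\dots\wedge\dd t_{k_n}$ in $\Theta$ is found from the coefficients belonging to proper subsets of $\{k_1,\dots,k_n\}$. The construction therefore applies to infinite hierarchies as well.

\section{Almost closedness of the pluri-Lagrangian $d$-form}
\label{Sect closed}

\begin{theorem}\label{th: closed}{\bf (Almost closedness)}
Let $\cL$ be the form \eqref{eq: form}.
\begin{itemize}
\item[a)] On each solution of \eqref{eq: system} with connected domain, $\dd\cL$ is the pull-back of a $(d+1)$-form on $T$, which is invariant if $\cL$ is. In particular, $\cL$ is closed on solutions if $m\le d$.
\item[b)] If the symmetries close identically, or if $L$ is of Kovalevskaya type, then $\dd\cL$ is the sum of a double zero and of a form $c\in\Omega^{d+1}(T)$ independent of the field.
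\item[c)] In the situation of b), let $G=\R^m$ and let $\cL$ be invariant. If all $V_k$ vanish on some solution of $\EE=0$, then $c=0$.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{eq: C}, the derivatives of the $f_j$ in all directions of the multi-time vanish on solutions. With \eqref{eq: dL} this gives a). If $I'=0$, then $\D_if_j=0$ and the $f_j$ are constants. Otherwise, in the Kovalevskaya case, they are constants modulo $I^2$ by Lemma \ref{lemma Q}\,c). This gives b).

In c), regard the given solution as a field independent of $t$. It solves \eqref{eq: system}, and the coefficients of $\cL$ evaluated on it do not depend on $t$. So the components of $\dd\cL$ containing no $\dd x^i$ vanish on it. These are the components of the constant form $c$.
\end{proof}

\section{From a pluri-Lagrangian form to variational symmetries}
\label{Sect converse}

In this section $G=\R^m$, and no function depends explicitly on $t$. We call a $d$-form \emph{admissible} if it restricts to $L\,\vol$ on the slices and $\dd\cL$ is the sum of a double zero and a constant $(d+1)$-form $c$ in the $\dd t_k$.

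\begin{theorem}\label{th: converse}{\bf (Converse and uniqueness)}
Let $L$ be of Kovalevskaya type. Let $v_1,\dots,v_m$ be evolutionary vector fields which commute on solutions and satisfy $\D_{v_k}I\subset I$. An admissible form exists if and only if each $v_k$ agrees modulo $I$ with a variational symmetry. Any two admissible forms have the same $c$, and their difference is the sum of an exact form, a double zero and a constant form.
\end{theorem}
\begin{proof}
Changing the $V_k$ by elements of $I$ affects neither $\widehat I$ nor commutativity on solutions. So sufficiency follows from Theorems \ref{th: main} and \ref{th: closed}. For the rest, take $I'=I^2$. We need the following lemma, which holds for any $L$.

\begin{lemma}\label{lemma universal}
Let $\dd\cL-c$ be a double zero. Then there is $\Theta$ with $\nabla\Theta\equiv c$ such that $\cL-\Phi(\Theta)$ is the sum of an exact form and a double zero. If $\cL$ restricts to $L'\vol$ on the slices, with $L'\in\cA$, then the component of $\Theta$ in $\Omega^{d,0}$ is $L'\vol$.
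\end{lemma}

\noindent\emph{Proof of Lemma \ref{lemma universal}.} We work on the jet space of the multi-time, with exterior derivative $\bd=\dd+\hat\delta$. Let $\cK$ be the ideal of forms generated by $\widehat I$ and the contact forms. It is preserved by $\bd$. The form $\hat\delta\cL$ is $\dd$-closed modulo $\widehat I$. By Lemma \ref{lemma Koszul} in $d+m$ variables, there is a $(d-1,1)$-form $\Gamma$ such that $\hat\delta\cL+\dd\Gamma$ has coefficients in $\widehat I$. So $\lambda=\cL+\Gamma$ satisfies $\bd\lambda\in c+\cK^2$.

Let $\pi$ be the substitution which replaces each jet coordinate $w=\D_{t_1}^{K_1}\cdots\D_{t_m}^{K_m}u^\alpha_J$ by $\D_{v_1}^{K_1}\cdots\D_{v_m}^{K_m}u^\alpha_J$, extended to forms as a pull-back. By induction on $|K|$, we have $w-\pi w\in\widehat I$. The $\D_{v_k}$ preserve $I$ and commute modulo $I$, so $\pi\D_{t_k}f-\D_{v_k}\pi f\in I$ for every function $f$. Also $\pi$ commutes with the $\D_i$, and $\pi W_k=0$. It follows that $\pi\widehat I\subset I$ and, modulo $I$,
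\[
\pi(\hat\delta w)=\delta(\pi w)-\sum_k\pi(\D_{t_k}w)\,\dd t_k=\kappa\big(\delta(\pi w)\big).
\]
Therefore $\kappa^{-1}\pi$ maps $\cK^2$ into $\Omega(T)\otimes\cN$, and $\Theta=\kappa^{-1}\pi\lambda$ satisfies $\nabla\Theta\equiv c$. Its component in $\Omega^{d,0}$ is as stated.

Consider the vertical vector field $Z=\sum_w(w-\pi w)\,\pa/\pa w$. The map ${\rm id}-\pi$ and the Lie derivative along $Z$ both take values in $\cK$, and both are derivations modulo $\cK^2$. They agree modulo $\cK^2$ on functions, by Taylor's formula, and on the forms $\bd w$, $\dd x^i$, $\dd t_k$. Hence
\[
\lambda-\pi\lambda\in\bd\,\iota_Z\lambda+\iota_Z\bd\lambda+\cK^2 .
\]
The coefficients of $Z$ lie in $\widehat I$, so $\iota_Z\bd\lambda\in\cK^2$. Taking horizontal parts shows that $\cL-\Phi(\Theta)-\dd\,\iota_Z\Gamma$ is a double zero. \qed

\medskip
We return to the theorem. Let $\cL$ be admissible. The component of $\nabla\Theta\equiv c$ in $\dd t_k\wedge\Omega^{d,0}$ says that $\D_{v_k}L$ is a divergence plus an element of $I^2$. Up to divergences, $\D_{v_k}L$ equals $\langle V_k,\EE\rangle$, and an element of $I^2$ equals $\langle R_k,\EE\rangle$ with $R_k\in I^N$. So $\langle V_k-R_k,\EE\rangle$ is a divergence, and $V_k-R_k$ is the characteristic of a variational symmetry.

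For uniqueness, apply Lemma \ref{lemma universal} to the difference of two admissible forms, with constants $c$ and $c'$. Now $\Theta_0$ is a cocycle without component in $\Omega^{d,0}$, so it is exact by Lemma \ref{lemma Q}\,a). Subtracting $\nabla$ of a primitive removes it. Then $\Theta_1$ is a cocycle, and Lemma \ref{lemma Q}\,c) allows us to remove $\Theta_1,\dots,\Theta_{d-1}$ in turn. It also shows that the remaining $\Theta_d$ is a constant form $b$. Thus $\Theta\equiv\nabla\Psi+b$ for some $\Psi$. Applying $\nabla$ gives $c=c'$, and applying $\Phi$ gives the last claim.
\end{proof}

\section{Commuting symmetries without a pluri-Lagrangian structure}
\label{Sect counter}

Let $d\ge2$, and write the independent variables as $(x,y,z)$ with $z\in\R^{d-2}$. The dependent variables are real $q_0$, $a_0,\dots,a_n$, $b_0,\dots,b_n$, and a point $(q,\chi)=(q_1,\dots,q_n,\chi)$ of an open set $U_0\subset\R^{n+1}$. Consider
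\begin{equation}\label{eq: BF}
L=\sum_{i=0}^n\big(a_i\D_xq_i+b_i\D_yq_i\big)+\frac12(\D_y\chi)^2 .
\end{equation}
Its Euler-Lagrange equations are $\D_xq_i=\D_yq_i=0$, $\D_xa_i+\D_yb_i=0$ and $\D_y^2\chi=0$. They have maximal rank.

Let $w_1,w_2$ be constant vector fields on $U_0$. Let $\epsilon(q,\chi)$ be a smooth function such that $\sigma=w_1\epsilon$ depends on $q$ only. Put
\begin{equation}\label{eq: BF sym}
v_1=w_1,\qquad v_2=w_2+(\D_y\epsilon)\frac{\pa}{\pa a_0}-(\D_x\epsilon)\frac{\pa}{\pa b_0}.
\end{equation}
Then $\D_{v_1}L=0$ and $\D_{v_2}L=\D_y(\epsilon\D_xq_0)-\D_x(\epsilon\D_yq_0)$, so both fields are variational symmetries. Their commutator $(\D_y\sigma)\pa/\pa a_0-(\D_x\sigma)\pa/\pa b_0$ has coefficients in $I$, so they commute on solutions.

\begin{theorem}\label{th: counter}{\bf (Non-existence for every $d\ge2$)}\quad
\begin{itemize}
\item[a)] Let $n=1$, $U_0=\R^2$, $w_1=\pa/\pa\chi$, $w_2=0$ and $\epsilon=q_1\chi$. These autonomous polynomial data have no invariant pluri-Lagrangian extension.
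\item[b)] Let $n=3$, $w_1=\pa/\pa q_1$, $w_2=\pa/\pa q_2$, and
\[
U_0=\R^4\setminus\{q_2=0,\ q_3\le0,\ q_1\chi\le0\},\qquad
\epsilon=\int_\chi^{q_1}\frac{\dd\zeta}{\zeta^2+q_2^2+q_3^2}.
\]
These data have no pluri-Lagrangian extension on $\R^d\times T$ for any neighbourhood $T$ of $0\in\R^2$, even with explicit dependence on $t$.
\end{itemize}
In both cases there is not even a form of the stated kind which restricts to $L\,\vol$ and has all solutions of \eqref{eq: system} among its critical fields.
\end{theorem}

In b), the function $\epsilon$ is smooth on $U_0$. The set $U_0$ is contractible, since increasing $q_3$ moves it within itself into the half-space $q_3>0$.

\begin{proof}
Suppose that such a form $\cL$ exists. We use a prime for $\pa/\pa q_n$. We will construct smooth functions $K_1,K_2$ on $T\times U_0$, independent of $t$ if $\cL$ is invariant, with
\begin{equation}\label{eq: K}
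\frac{\pa K_1}{\pa\chi}=\frac{\pa K_2}{\pa\chi}=0,\qquad
\Big(\frac{\pa}{\pa t_1}+w_1\Big)K_2-\Big(\frac{\pa}{\pa t_2}+w_2\Big)K_1=-\sigma' .
\end{equation}

\smallskip
\emph{Step 1: a conserved current.} Let $R$ be the algebra of differential functions on the multi-time, modulo those vanishing on all solutions of \eqref{eq: system}. If $\cL$ is invariant, use only functions without explicit $t$. By Lemma \ref{lemma critical}, $\hat\delta\cL$ is $\dd$-closed over $R$. By Lemma \ref{lemma Koszul} in $d+2$ variables, $\hat\delta\cL+\dd\Gamma=0$ over $R$ for some $(d-1,1)$-form $\Gamma$.

By \eqref{eq: first variation}, the restriction of $\Gamma$ to the slices differs over $R$ by a $\dd_x$-closed form from
\[
\gamma=\sum_{i=0}^n\delta q_i\wedge(a_i\,\dd y-b_i\,\dd x)\wedge\dd z-(\D_y\chi)\,\delta\chi\wedge\dd x\wedge\dd z ,
\]
where $\dd z$ is the volume form of $\R^{d-2}$. Lemma \ref{lemma Koszul} in $d$ variables shows that this difference is $\dd_x$-exact. After changing $\Gamma$ by a $\dd$-exact form, we may assume that $\Gamma$ restricts to $\gamma$.

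Write $\Gamma[\eta]$ for the contraction of $\Gamma$ with a variation $\eta$. On a family of solutions depending on two parameters $r$ and $s$, we have $\pa_r\cL=\dd\Gamma[\pa_ru]$ and $\pa_s\cL=\dd\Gamma[\pa_su]$. So the $(d-1)$-form
\[
\varpi=\pa_s\Gamma[\pa_ru]-\pa_r\Gamma[\pa_su]
\]
is closed. Its value at a point depends only on that point and on the jets of $u$, $\pa_ru$, $\pa_su$ there. It is bilinear in the last two.

\smallskip
\emph{Step 2: a family of solutions.} Fix a compactly supported function $g(z)$ with integral $1$. For $d=2$ put $g=1$ and omit the integration below. Near a given $t^0\in T$, and for small $s$, set
\begin{gather*}
(q,\chi)=\big(q^0,\chi^0(x)\big)+t_1w_1+t_2w_2+s\,\pa/\pa q_n,\qquad q_0=r\,g(z),\\
b_0=-\int_{t_2^0}^{t_2}\pa_x\big(\epsilon(q,\chi)\big)\,\dd t_2,
\end{gather*}
and let all other $a_i,b_i$ vanish. Here $q^0$ is constant, and the function $\chi^0$ is arbitrary as long as $(q,\chi)$ stays in a compact subset of $U_0$. We have $\pa_{t_1}b_0=0$ because $\pa_x\sigma(q)=0$. So these fields solve \eqref{eq: system}.

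At $r=s=0$ the form $\varpi$ has compact support in $z$. Integration over $z$ gives a closed 1-form
\[
\Xi=\Xi_x\dd x+\Xi_y\dd y+\Xi_1\dd t_1+\Xi_2\dd t_2 .
\]
The formula for $\gamma$ yields $\Xi_x=-\pa_sb_0$. Closedness gives $\pa_x\Xi_1=\pa_{t_1}\Xi_x=0$ and $\pa_x\Xi_2=\pa_{t_2}\Xi_x=\pa_x\big(\epsilon'(q,\chi)\big)$. Thus, \emph{along each such solution, $\Xi_1$ and $\Xi_2-\epsilon'$ do not depend on $x$}.

On an interval where $\chi^0$ is constant, $b_0$ vanishes. There the jets of $u$, $\pa_ru$, $\pa_su$ are determined by $z$ and the values of $(q,\chi)$. So, at $y=0$, the quantities $\Xi_1$ and $\Xi_2-\epsilon'$ are given on such intervals by fixed smooth functions $K_1,K_2$ of $(x,t,q,\chi)\in\R\times T\times U_0$. These do not depend on $t$ if $\cL$ is invariant.

Taking $\chi^0$ constant shows that the $K_k$ do not depend on $x$. Taking $\chi^0$ to interpolate between two nearby constants shows that $\pa K_k/\pa\chi=0$. For constant $\chi^0$, the relation $\pa_{t_1}\Xi_2=\pa_{t_2}\Xi_1$ is the last equation in \eqref{eq: K}.

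\smallskip
\emph{Step 3: the contradiction.} In case a), the $K_k$ depend on $q_1$ only, and $\sigma=q_1$. So \eqref{eq: K} reads $0=-1$.

In case b), $\sigma=|q|^{-2}$. For $q_3>0$ every value of $\chi$ is allowed, so there the $K_k$ do not depend on $\chi$. Choose a disc $|t|\le\varrho$ in $T$, and put $q=(t_1,t_2,\mu)$ with $\mu>0$. By \eqref{eq: K} and Green's formula,
\[
\oint_{|t|=\varrho}(K_1\dd t_1+K_2\dd t_2)
=\int_{|t|\le\varrho}\frac{2\mu\,\dd t_1\dd t_2}{(|t|^2+\mu^2)^2}
=\frac{2\pi}{\mu}-\frac{2\pi\mu}{\varrho^2+\mu^2},
\]
which is unbounded as $\mu\to0$. But we may evaluate the left-hand side at $\chi=t_1$. The points $(q,\chi)=(t_1,t_2,\mu,t_1)$ with $|t|=\varrho$ and $0\le\mu\le1$ form a compact subset of $U_0$. So the left-hand side is bounded, a contradiction.
\end{proof}

{\bf Remark.} Every function of $q$ is a reducibility parameter for the gauge symmetry used in \eqref{eq: BF sym}. This is how \eqref{eq: BF} escapes Proposition \ref{prop tame}\,c).

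\section{Examples}
\label{Sect examples}

\subsection{Sine-Gordon equation}

The Lagrangian $L=\frac12u_xu_y-\cos u$ has $\EE=\sin u-u_{xy}$ and is of Kovalevskaya type. It has the variational symmetries
\[
V_1=u_{xxx}+\tfrac12u_x^3,\qquad V_2=u_{yyy}+\tfrac12u_y^3 .
\]
They commute on solutions but not identically, since $\rho_{12}=9u_{xy}(u_y\D_x\EE-u_x\D_y\EE)$. Let a bar denote the exchange $x\leftrightarrow y$, $t_1\leftrightarrow t_2$, and put
\begin{align*}
A&=\tfrac12u_xu_{t_1}+\tfrac12u_{xx}^2-\tfrac18u_x^4,\qquad
B=-\tfrac12u_yu_{t_1}-u_{xx}\EE+\tfrac12u_x^2\cos u,\\
L_{12}&=\tfrac12u_{t_1}u_{t_2}-u_{xx}u_{xt_2}-u_{yy}u_{yt_1}-u_xu_y\\
&\quad+\big(u_{xx}u_{yy}-\tfrac14u_x^2u_y^2-1\big)\cos u+\tfrac12\big(u_{xx}u_y^2+u_{yy}u_x^2\big)\sin u .
\end{align*}
The admissible form, unique in the sense of Theorem \ref{th: converse}, is
\[
\cL=L\,\dd x\wedge\dd y+(A\,\dd x+B\,\dd y)\wedge\dd t_1-(\bar A\,\dd y+\bar B\,\dd x)\wedge\dd t_2+L_{12}\,\dd t_1\wedge\dd t_2 .
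\]
Indeed, the coefficient of $\dd x\wedge\dd y\wedge\dd t_k$ in $\dd\cL$ is $W_k\EE$, and that of $\dd x\wedge\dd t_1\wedge\dd t_2$ is
\[
W_1\,(u_{xt_2}-\bar P)+(u_{yt_1}-P)\,\D_y\EE-(u_{yyt_1}-P^*)\,\EE ,
\]
where $P=u_{xx}\cos u+\frac12u_x^2\sin u$ and $P^*=u_x-u_{xx}u_y\sin u+\frac12u_x^2u_y\cos u$. All six factors lie in $\widehat I$. The remaining coefficient follows by symmetry.

The part of $\cL$ without $t_2$ is due to Suris \cite{S2}. Further flows were added by direct calculation in \cite{PV}, where it is also noted that such calculations extend to both halves of the hierarchy.

\subsection{A Wess-Zumino term}

The form $c$ of Theorem \ref{th: closed} can be non-zero in every dimension. Take fields $u^0,\dots,u^d$ with $L\,\vol=u^0\,\dd_xu^1\wedge\dots\wedge\dd_xu^d$, and the commuting variational symmetries $v_k=\pa/\pa u^k$, $k=0,\dots,d$. With $\eta^k=\dd u^k-\dd t_k$, set
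\[
\cL=\sum_{k=0}^du^k\,\dd t_0\wedge\dots\wedge\dd t_{k-1}\wedge\eta^{k+1}\wedge\dots\wedge\eta^d .
\]
The sum for $\dd\cL$ telescopes:
\[
\dd\cL=\eta^0\wedge\dots\wedge\eta^d+(-1)^d\,\dd t_0\wedge\dots\wedge\dd t_d .
\]
The first term is a double zero, because $\eta^k=\dd_xu^k+\sum_\ell W^k_\ell\,\dd t_\ell$ and the product of any $d$ of the forms $\dd_xu^k$ is one of the forms $\pm\EE_\alpha\vol$ or zero. Adding $\mathcal M$ as in \eqref{eq: form} gives an invariant extension with $c=(-1)^d\,\dd t_0\wedge\dots\wedge\dd t_d$.

\section{Conclusions}

In the absence of gauge symmetries, variational symmetries which close on solutions always produce a pluri-Lagrangian structure, whatever the dimension, the order or the Lie algebra. For commuting flows of a system of Kovalevskaya type, the correspondence goes both ways and the structure is essentially unique. In mechanics no hypothesis on the Lagrangian is needed, while in every higher dimension one is.

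Tameness is only a sufficient condition. For a general gauge theory with symmetries commuting on solutions, Proposition \ref{prop nabla} and Lemma \ref{lemma universal} reduce the existence of an admissible form to the solvability of $\nabla\Theta\equiv c$, but we do not have a simpler criterion. Non-local symmetries, such as those of the KP hierarchy, and difference equations are not treated here.

\end{document}
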